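\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\spn}{spn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\begin{document}
\title{On the universality of $\lfloor x^2/a\rfloor+\lfloor y^2/b\rfloor+\lfloor z^2/c\rfloor$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farhi conjectured that, for every $m\ge3$, each natural number $n$ is a sum of three numbers $\lfloor x^2/m\rfloor$. Sun extended the conjecture to $\lfloor x^2/a\rfloor+\lfloor y^2/b\rfloor+\lfloor z^2/c\rfloor$ with $(a,b,c)\ne(1,1,1),(2,2,2)$. Wu, Ni and Pan proved the first conjecture, and the second for pairwise coprime $a,b,c\ge5$, when $n$ exceeds an ineffective bound depending on the denominators.

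We show that Farhi's conjecture has at most finitely many counterexamples $(m,n)$, and that these are effectively bounded. In particular it holds for all $n$ once $m$ is large. We also prove Sun's conjecture for every triple when $n\ge(abc)^A$, and for all $n$ when $\gcd(a,b,c)\ge2\max(a,b,c)^{1-\eta}$. Here $A$ and $\eta$ are positive absolute constants.
\end{abstract}

\maketitle

\section{Introduction}

Sums of three squares miss the integers $4^k(8h+7)$, and no positive definite integral ternary quadratic form represents all of $\N=\{0,1,2,\ldots\}$. Rounding can remove such obstructions. For instance, $\lfloor(2x+1)^2/8\rfloor=x(x+1)/2$, so Gauss's theorem on triangular numbers writes every $n\in\N$ as a sum of three numbers $\lfloor x^2/8\rfloor$.

For positive integers $a,b,c,m$ put
$$\F_{a,b,c}(x,y,z)=\Big\lfloor\frac{x^2}a\Big\rfloor+\Big\lfloor\frac{y^2}b\Big\rfloor+\Big\lfloor\frac{z^2}c\Big\rfloor,\qquad \F_m=\F_{m,m,m}.$$
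Such a function is \emph{universal} if it takes every value in $\N$ on $\Z^3$, and \emph{almost universal} if it omits only finitely many. The following conjecture is due to Farhi \cite{F13,F14}.

\begin{conjecture}\label{cF}
$\F_m$ is universal for every $m\ge3$.
\end{conjecture}

It has been proved for
\begin{itemize}
\item $m=4,8$ in \cite{F13}, and $m=3$ in \cite{MAZ,F14};
\item $m=7,9,20,24,40,104,120$ in \cite{HKR};
\item $m=5,6,15$ in \cite{Sun}.
\end{itemize}
Multiplying a denominator by a square loses no values, because
\begin{equation}\label{sq}
\lfloor (kx)^2/(k^2a)\rfloor=\lfloor x^2/a\rfloor .
\end{equation}
So the conjecture also holds for the square multiples of these $m$. Sun \cite{Sun} proposed a generalization.

\begin{conjecture}\label{cS}
$\F_{a,b,c}$ is universal if $(a,b,c)\neq(1,1,1),(2,2,2)$.
\end{conjecture}

The triples settled in \cite[Theorems 1.1 and 1.2]{Sun} include
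\begin{itemize}
\item $(1,1,m)$ for $m=2,3,4,5,6,9,21$;
\item $(1,m,m)$ for $m=3,5,6,15$;
\item $(1,2,3)$ and $(2,2,8)$.
\end{itemize}

The closest earlier work is that of Wu, Ni and Pan \cite{WNP}. They proved that $\F_m$ is almost universal for each $m\ge3$, and that $\F_{a,b,c}$ is almost universal for pairwise coprime $a,b,c\ge5$. Their thresholds depend on the denominators and are ineffective. They left open whether $\F_m$ is universal for infinitely many squarefree $m$. Our first theorem shows that it is universal for all but finitely many $m$.

\begin{theorem}\label{T1}
There is an effectively computable absolute constant $C$ such that $\F_m$ represents $n$ whenever $m\ge3$, $n\in\N$ and $\max(m,n)\ge C$. In particular, $\F_m$ is universal for every $m\ge C$.
\end{theorem}

Next we remove the restrictions on $a,b,c$ in \cite{WNP} and make the threshold polynomial.

\begin{theorem}\label{T2}
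There is an absolute constant $A$ such that, for all positive integers $a,b,c$ with $(a,b,c)\ne(1,1,1),(2,2,2)$, the function $\F_{a,b,c}$ represents every integer $n\ge(abc)^A$.
\end{theorem}

Since $\F_1$ omits $8\N+7$ and $\F_2$ takes only even values, this determines all almost universal $\F_{a,b,c}$. When the denominators have a large common factor, we obtain Sun's conjecture for every $n$.

\begin{theorem}\label{T3}
There is an absolute constant $A'$ such that $\F_{am,bm,cm}$ is universal for all positive integers $a,b,c,m$ with $m\ge(2abc)^{A'}$.
\end{theorem}

Taking $\eta=1/(3A'+1)$ gives the following.

\begin{corollary}
There is an absolute constant $\eta>0$ such that $\F_{a,b,c}$ is universal whenever $\gcd(a,b,c)\ge2\max(a,b,c)^{1-\eta}$.
\end{corollary}

We do not prove either conjecture in full. Theorem \ref{T1} reduces Conjecture \ref{cF} to a finite computation, but we have not evaluated $C$. The universality of families such as $\F_{1,1,m}$ remains open. The constants $A$ and $A'$ are ineffective, through the use of Siegel's lower bound for $L(1,\chi)$. We do not rely on the exclusion of Siegel zeros announced in \cite{OA}.

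The proof of Theorem \ref{T1} treats three ranges of $n$. For $n<m^5$ a greedy choice of $x,y,z$ works, as in the argument of Bambah and Chowla \cite{BC} for sums of two squares. For $n$ beyond a large power of $m$ we fix the residues of $x,y,z$ and use the analytic theory of ternary forms. This step follows \cite{WNP}, from which we also take the use of residues near $m/2$ and the direct treatment of the case where the number to be represented is a square.

The new step is the range in between. The floor function lets us choose $x^2+y^2+z^2$ from a long interval, so we can make it divisible by the square of a large prime $p$. One application of the Hecke operator at $p$ then produces a solution with suitable fractional parts. The tools here are Linnik's basic lemma \cite{Li} and the spectral gap on a sphere modulo an integer. Their combination comes from Ellenberg, Michel and Venkatesh \cite{EMV}, who use long walks at a fixed split prime in place of our single step.

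Section 2 contains the facts about lattices that we need. Theorem \ref{T1} is proved in Section 3, and Theorems \ref{T2} and \ref{T3} in Section 4.

\section{Preliminaries}

Our terminology is that of \cite{Ki}. The letter $\ell$ denotes a prime, $(\cdot,\cdot)_\ell$ the Hilbert symbol, $\tau$ the divisor function and $\{x\}$ the fractional part of $x$. Implied constants depend at most on $\ve>0$.

\subsection{Ternary Lattices}
Let $\Lambda$ be a positive definite ternary lattice with bilinear form $B$, and put $Q(v)=B(v,v)$. It is \emph{integral} if $B(\Lambda,\Lambda)\subseteq\Z$. We write $r(N,\Lambda)$ for the number of representations of $N$, and $r(N,\spn\Lambda)$, $r(N,\gen\Lambda)$ for its weighted averages over the spinor genus and the genus.

Let $\theta_\ell(\Lambda)$ be the group of spinor norms of $O^+(\Lambda_\ell)$. It does not change when $Q$ is scaled. If $\Lambda_\ell$ is integral and $Q(v)$ divides $2$ in $\Z_\ell$, then the reflection in $v\in\Lambda_\ell$ preserves $\Lambda_\ell$. Hence $\theta_\ell(\Lambda)$ contains the product of any two such values $Q(v)$. In particular, $\theta_2(\Lambda)\supseteq\Z_2^\times$ if $\Lambda_2$ is integral and represents units from three classes modulo $8$.

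\begin{lemma}\label{Lspin}
If $\Lambda_\ell\cong\langle a,b,c\rangle$ and each of $a,b,c$ has $\ell$-adic order $0$ or $1$, then $\theta_\ell(\Lambda)\supseteq\Z_\ell^\times$. If $\Lambda_2\cong\langle1,1,1\rangle$, then $\theta_2(\Lambda)=\Q_2^\times$.
\end{lemma}

\begin{proof}
For odd $\ell$, two of the coefficients have the same order. After scaling they give a binary unimodular summand, which represents every unit.

For $\ell=2$ we may assume that $a$ is a unit. If $b,c$ are even, then $a,a+b,a+c,a+b+c$ fill three classes modulo $8$. If $b$ is a unit, use $a$, $a+4b$, and one of $b,c,a+c,a+b+c$ that is congruent to $-a$ modulo $4$. Finally, $\langle1,1,1\rangle$ represents $1$ and $2$.
\end{proof}

\begin{lemma}\label{Lrep}
Let $\Lambda$ be integral of determinant $d$, and let $N\ge1$ be primitively represented by every $\Lambda_\ell$.

{\rm(i)} We have $r(N,\gen\Lambda)\ge c_\ve d^{-4}N^{1/2-\ve}$ with $c_\ve>0$.

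{\rm(ii)} Suppose that $(u,-dN)_\ell=-1$ for some $\ell$ and some $u\in\theta_\ell(\Lambda)$. Then $\Lambda$ represents $N$ if $N$ is large in terms of $\Lambda$. If moreover $8\nmid N$ and $N$ is prime to the odd part of $d$, it suffices that $N\ge(2d)^{A_1}$, with $A_1$ absolute.

Each of $c_\ve$ and $A_1$ can be taken effectively computable if $\Q(\sqrt{-dN})$ is required to differ from one exceptional field, which does not depend on $\Lambda$ or $N$.
\end{lemma}

\begin{proof}
(i) Siegel's formula gives $r(N,\gen\Lambda)=2\pi(N/d)^{1/2}\prod_\ell\beta_\ell$, where the $\beta_\ell$ are the local densities. Let $\chi$ be the character of $\Q(\sqrt{-dN})$. For $\ell\nmid2dN$ we have $\beta_\ell=1+\chi(\ell)/\ell$. For $\ell\mid N$ with $\ell\nmid2d$, the primitive solutions give $\beta_\ell\ge1-\ell^{-2}$. For $\ell\mid2d$, the gradient of $Q$ at a primitive solution $v$ has order $j\le\ord_\ell(2d)$, and by Hensel's lemma the coset $v+\ell^{j+1}\Lambda_\ell$ contributes $\ell^{-j-2}$ to $\beta_\ell$. Thus
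$$r(N,\gen\Lambda)\gg d^{-7/2}N^{1/2}(dN)^{-\ve}L(1,\chi).$$
Siegel's theorem gives $L(1,\chi)\gg(dN)^{-\ve}$. By Tatuzawa's theorem \cite{Ta}, this holds with an effective constant for all $\chi$ with at most one exception.

(ii) Under the hypothesis on $u$, every spinor genus in $\gen\Lambda$ represents $N$ primitively \cite{EHH}, and $r(N,\spn\Lambda)=r(N,\gen\Lambda)$ \cite{Kn,SP}. Duke and Schulze-Pillot \cite{DS} proved that $\Lambda$ represents every large integer primitively represented by its spinor genus. This gives the first assertion.

For the second we use Duke's bound \cite{Du} in the form, uniform in the level, due to Blomer \cite{Bl}; see also \cite{Wa}. When $8\nmid N$ and $N$ is prime to the odd part of $d$, it gives
$$r(N,\Lambda)-r(N,\spn\Lambda)\ll d^{A_0}N^{13/28+\ve},$$
where $A_0$ is absolute and the constants are effective. Now compare with (i), taking $\ve=1/100$.
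\end{proof}

\subsection{Admissible Vectors}
In this subsection none of $a,b,c$ is divisible by $4$, and $a',b',c'$ denote their odd parts. Put
$$q(x,y,z)=\frac{x^2}a+\frac{y^2}b+\frac{z^2}c,\qquad J=a\Z\oplus b\Z\oplus c\Z.$$
Given $n\ge1$ and $w=(\alpha,\beta,\gamma)\in\Z^3$, let $h$ be the odd part of the denominator of $q(w)$, and set
$$\rho=\Big\{\frac{\alpha^2}a\Big\}+\Big\{\frac{\beta^2}b\Big\}+\Big\{\frac{\gamma^2}c\Big\},\qquad t=n+\rho,\qquad D=-abct.$$
Thus $t=q(w)+n-\F_{a,b,c}(w)$. We equip $\Lambda=\Z w+J$ with the form $q$.

Call $w$ \emph{admissible} if $2hw\in J$ and every odd prime factor of $abc$ divides $h$. Such vectors can be built as follows. Assign each odd prime $\ell\mid abc$ to one denominator that it divides. Require the corresponding coordinate of $w$ to be prime to $\ell$, and each other coordinate to be divisible by the $\ell$-part of its own denominator. Then $w$ is admissible, and $h$ depends only on the assignment.

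We \emph{give priority to $c$} by assigning all prime factors of $c'$ to $c$. We may then fix $\alpha$ and $\beta$, with any prescribed parities, so that $w$ is admissible for every $\gamma$ prime to $c'$. For $c=2c'\ge10$ we shall often use
\begin{equation}\label{half}
\Big\lfloor\frac{(c'-1)^2}c\Big\rfloor=\frac{c'-3}2,\qquad \Big\lfloor\frac{(c'-2)^2}c\Big\rfloor=\frac{c'-5}2 .
\end{equation}

An admissible $w$ is \emph{good} for $n$ if it satisfies (L) and at least one of (S) and (N):
\begin{itemize}
\item[(L)] $\Lambda_2$ represents $t$ primitively, and every $v\in\Lambda_2$ with $q(v)=t$ lies in $w+J_2$;
\item[(S)] $(u,D)_2=-1$ for some $u\in\theta_2(\Lambda)$;
\item[(N)] neither $ht$ nor $2ht$ is a square in $\Q$.
\end{itemize}
If $\theta_2(\Lambda)\supseteq\Z_2^\times$, then (S) holds when $\ord_2D$ is odd (take $u=5$) and when $D\equiv3\pmod4$ (take $u=-1$).

\begin{lemma}\label{Lgood}
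Suppose that $w$ is good for $n$. Then $\F_{a,b,c}$ represents $n$ if $n$ is large in terms of $a,b,c$. If $\ord_2t\le2$, it suffices that $n\ge(2abc)^{4A_1}$. Here $A_1$ can be taken effective unless $\Q(\sqrt D)$ is the exceptional field.
\end{lemma}

\begin{proof}
Let $\ell\mid abc$ be odd, and put $k=\ord_\ell h\ge1$. Since $t/q(w)\in1+\ell\Z_\ell$, a unit multiple of $w$ represents $t$ over $\Z_\ell$. For $\lambda\in\Z_\ell$ and $v\in\lambda w+J_\ell$ we have $q(v)\equiv\lambda^2q(w)\pmod{\Z_\ell}$. Hence $q(v)=t$ forces $\lambda\equiv\pm1\pmod{\ell^k}$, so $v$ is primitive and lies in $\pm w+J_\ell$.

Together with (L), this shows that any $(x,y,z)\in\Lambda$ with $q(x,y,z)=t$ satisfies $x^2\equiv\alpha^2\pmod a$, and similarly for $y$ and $z$. It therefore has $\F_{a,b,c}(x,y,z)=t-\rho=n$.

For $\ell\nmid2abc$ the lattice $\Lambda_\ell$ is unimodular and represents all of $\Z_\ell$ primitively. If (N) holds, then $\ord_\ell D$ is odd for one such $\ell$. A nonsquare unit $u$ then has $(u,D)_\ell=-1$, and $u\in\theta_\ell(\Lambda)$.

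Finally, scale $q$ by the denominator $h_0$ of $q(w)$. Then $\Lambda$ becomes integral, its determinant $d$ divides $(abc)^4$, and $N=h_0t\ge n$ is prime to $h_0$. So $N$ is prime to the odd part of $d$, and $8\nmid N$ if $\ord_2t\le2$. As $-dN\in D\Q^{\times2}$, Lemma \ref{Lrep}(ii) applies. Only finitely many lattices occur for given $a,b,c$.
\end{proof}

\begin{lemma}\label{L2}
Let $w$ be admissible. In each of the following cases $\ord_2t\le1$.

{\rm(i)} If $a,b,c$ are odd and congruent modulo $4$, and $-D\not\equiv0,4,7\pmod8$, then $w$ is good.

{\rm(ii)} Suppose that $a,b,c$ and $n-\F_{a,b,c}(w)$ are even, $\alpha$ is odd, and $\beta,\gamma$ are even. Then $2ht$ is an integer congruent to $ha'$ modulo $4$, and $w$ is good unless $2ht$ is a square.

{\rm(iii)} Suppose that $a,b,c$ and $n-\F_{a,b,c}(w)$ are even, $\alpha,\beta$ are odd, $\gamma$ is even, and $a'\equiv b'\pmod4$. Then $w$ is good.
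\end{lemma}

\begin{proof}
(i) Here $\Lambda_2=J_2=\Z_2^3$ and $abc\,q=\langle bc,ca,ab\rangle$. The coefficients are $1$ modulo $4$ and their product is a square. Since $\langle5,5\rangle\cong\langle1,1\rangle$ over $\Z_2$, this form is equivalent to $\langle1,1,1\rangle$, which gives (L). As $D$ is not a $2$-adic square, Lemma \ref{Lspin} gives (S).

(ii) We have $at\equiv1\pmod4$ in $\Z_2$, which gives the congruence for $2ht$. On $\Lambda_2=\Z_2\oplus b\Z_2\oplus c\Z_2$ the form $aq$ is $\langle1,ab,ac\rangle$. It represents $1$ and $1+ab\equiv5\pmod8$, hence also $at$, and the first coordinate must be odd. So (L) holds. Since $\ord_2(ht)=-1$, (N) holds unless $2ht$ is a square.

(iii) Now $q(w)$ and $t$ are $2$-adic units, $\Lambda_2$ is integral, and $q(J_2)\subseteq2\Z_2$. The values of $q$ at $(1,1,0)$, $(1,3,0)$, $(1,1,2)$, $(1,3,2)$ fill the four unit classes modulo $8$. This gives (L) and $\theta_2(\Lambda)\supseteq\Z_2^\times$. Since $\ord_2D=3$, (S) holds.
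\end{proof}

\subsection{Neighbouring Lattices}
In this subsection $a,b,c$ are squarefree, $\Delta=abc$, and $\Lambda=\Z^3\subset V=\Q^3$ carries the form $Q=ax^2+by^2+cz^2$. Let $K_1=\Lambda,K_2,\ldots$ represent the classes in $\gen\Lambda$. Put
$$o_i=\#O^+(K_i)\le24,\qquad \mu=\sum_i o_i^{-1}.$$
Counting reduced forms of determinant $\Delta$ shows that $\mu\ll\Delta^3$.

We need Linnik's basic lemma with its dependence on $\Delta$ made explicit. For a fixed form, see \cite{Li,EMV,ELMV}.

\begin{lemma}\label{Lbasic}
Let $\gcd(N,2\Delta)=1$ and let $s$ be an integer with $|s|<N$. Then
\begin{multline*}
\sum_io_i^{-1}\#\{(v,v')\in K_i^2:\ Q(v)=Q(v')=N,\ B(v,v')=s\}\\
\le\Delta^{1/2}\gcd(N,s)\,\tau(N^2-s^2)^4.
\end{multline*}
\end{lemma}

\begin{proof}
We may assume that there is such a pair $(v,v')$; let $P=\Z v+\Z v'$. By Witt's theorem, $O^+(V)$ acts simply transitively on the pairs in $V$ with this Gram matrix. So the left side is the number of $K\in\gen\Lambda$ containing $P$. We bound the number of possible $K_\ell$. Put $k=\ord_\ell(N^2-s^2)$ and $g=\ord_\ell\gcd(N,s)$.

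Since $N$ is odd, $P_\ell$ has an orthogonal basis $u_1,u_2$ with $\ord_\ell Q(u_1)=g$. The integral lattice $P'=K_\ell\cap\Q_\ell P$ has a basis
$$u_1'=\ell^{-i}u_1,\qquad u_2'=\ell^{-j}u_2+\lambda u_1'/Q(u_1'),$$
where $0\le i,j\le k$, and $\lambda\in\Z_\ell$ matters only modulo $Q(u_1')$. So there are at most $\ell^g(k+1)^2$ choices for $P'$.

Next, $P'$ represents a unit. This is clear if $\ell\nmid N$. If $\ell\mid N$, then $K_\ell/\ell K_\ell$ is a nondegenerate ternary space of odd characteristic, so the plane $P'/\ell P'$ is not totally isotropic. Write $P'=\Z_\ell f_1\perp\Z_\ell f_2$ with $Q(f_1)$ a unit. The projection $\Z_\ell f_3$ of $K_\ell$ to $P^\perp$ is determined by $P'$, because $\ord_\ell(Q(f_2)Q(f_3))=\ord_\ell\Delta$. Thus
$$K_\ell=P'+\Z_\ell\big(f_3+\kappa f_2/Q(f_2)\big),$$
where $\kappa\in\Z_\ell$ matters only modulo $Q(f_2)$. Integrality gives $\kappa^2\equiv-Q(f_2)Q(f_3)\pmod{Q(f_2)}$. This congruence has at most $4\ell^{(\ord_\ell\Delta)/2}$ solutions, and only one if $k=0$. Multiplying over $\ell$ proves the lemma.
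\end{proof}

For $M$ prime to $2\Delta N$ let
$$X=\{\xi\in(\Z/M\Z)^3:\ Q(\xi)\equiv N\pmod M\}.$$
Then $\#X=M^2\prod_{\ell\mid M}\big(1+(\frac{-\Delta N}{\ell})\ell^{-1}\big)$, and so
\begin{equation}\label{X}
M^2/\tau(M)\le\#X\le M^2\tau(M).
\end{equation}

\begin{lemma}\label{Lmix}
Let $M>1$ be prime to $2\Delta$. Let $N\ge M^4$ be prime to $2\Delta M$ and primitively represented by every $\Lambda_\ell$. Let $Y\subseteq X$ satisfy $\#Y\ge\#X/20$. If $p\nmid2\Delta M$ is a prime with
$$p\ge C_\ve\Delta^9N^\ve,$$
then there is $v\in\Z^3$ with $Q(v)=p^2N$ and $v\bmod M\in pY$. The constant $C_\ve$ depends only on $\ve$. It is effective if $\Q(\sqrt{-\Delta N})$ differs from one exceptional field depending only on $\ve$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of pairs $(K,\xi)$ with $K\in\gen\Lambda$, $\xi\in K/MK$ and $Q(\xi)\equiv N\pmod M$. Let $\mathcal H$ be the space of real $O^+(V)$-invariant functions on $\mathcal X$, with the inner product
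$$\langle f,f'\rangle=\sum_io_i^{-1}\sum_\xi f(K_i,\xi)f'(K_i,\xi).$$
Each $K$ has $p+1$ \emph{neighbours}, namely the $K'\in\gen\Lambda$ with $[K:K\cap K']=p$. For these, $K/MK$ and $K'/MK'$ are naturally identified. Define $Tf(K,\xi)=\sum_{K'}f(K',\xi)$, summed over the neighbours. We claim that
\begin{equation}\label{gap}
\|Tf\|\le2\sqrt p\,\|f\|\qquad\text{if }\langle f,1\rangle=0.
\end{equation}

For $\ell\mid M$, the class $\xi$ lifts to some $v\in K_\ell$ with $Q(v)=N$. Then $K_\ell=\Z_\ell v\perp W$, where $W$ is binary unimodular and is determined up to isometry by its determinant. Hence the finite adelic points of $G=SO(V)$ act transitively on $\mathcal X$. The stabilizer $U=\prod U_\ell$ of $(K,\xi)$ has $U_\ell\supseteq O^+(W)$ for $\ell\mid M$, and $U_\ell=O^+(K_\ell)$ otherwise. Using Lemma \ref{Lspin}, we see that the spinor norms of $U_\ell$ include $\Z_\ell^\times$ for every $\ell$.

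Thus $\mathcal H$ is the space of functions on $G(\Q)\backslash G(\mathbb A_f)/U$, and its inner product comes from the invariant measure. The group $G$ is the projective unit group of a definite quaternion algebra split at $p$, and $T$ is the usual self-adjoint Hecke operator at $p$. Decompose $\mathcal H\otimes\mathbb C$ according to automorphic representations. A one-dimensional constituent is the spinor norm composed with a quadratic idele class character that is trivial on every $\Z_\ell^\times$, so it is trivial. By Jacquet and Langlands \cite{JL}, each other constituent corresponds to a newform of weight $2$ and level prime to $p$, and $T$ acts by its $p$th coefficient. The Ramanujan bound \cite{De} now gives \eqref{gap}.

Define $\phi\in\mathcal H$ by
$$\phi(K,\xi)=\#\{v\in K:\ Q(v)=N,\ v\bmod MK=\xi\}.$$
Let $\psi$ be the indicator function of the union of the $O^+(V)$-orbits of the pairs $(\Lambda,\xi)$ with $\xi\in Y$. With $R=r(N,\gen\Lambda)$ we have
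$$\langle1,1\rangle=\mu\,\#X,\qquad\langle\phi,1\rangle=\mu R,\qquad\langle\psi,1\rangle=\|\psi\|^2\ge\#X/480.$$
By \eqref{gap},
$$\langle T\phi,\psi\rangle\ge(p+1)\frac{R\|\psi\|^2}{\#X}-2\sqrt p\,\|\phi\|\,\|\psi\|.$$
This is positive if $p>1920\,\#X\,\|\phi\|^2/R^2$.

Now $\|\phi\|^2$ is the weighted number of pairs $v,v'\in K_i$ of norm $N$ with $v-v'\in MK_i$. For such a pair $M^2$ divides $Q(v-v')=2N-2B(v,v')$, and $v'\ne-v$. So either $v=v'$, or $B(v,v')=N-jM^2$ with $1\le j<2N/M^2$. Lemma \ref{Lbasic} gives
$$\|\phi\|^2\ll\mu R+\Delta^{1/2}N^\ve\sum_{1\le j<2N/M^2}\gcd(N,j)\ll\Delta^3R+\frac{\Delta^{1/2}N^{1+2\ve}}{M^2}.$$
Combining this with \eqref{X}, Lemma \ref{Lrep}(i) and $M^2\le N^{1/2}$, we get
$$\#X\,\|\phi\|^2/R^2\ll\Delta^9N^{5\ve}.$$
After replacing $\ve$ by $\ve/5$, the hypothesis on $p$ yields $\langle T\phi,\psi\rangle>0$.

Hence some neighbour $K$ of $\Lambda$ contains a vector $v_0$ of norm $N$ whose class modulo $M$ lies in $Y$. Since $pK\subseteq\Lambda$, we may take $v=pv_0$.
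\end{proof}

\section{Proof of Theorem \ref{T1}}

We begin with small $n$.

\begin{lemma}\label{Lgreedy}
If $a,b,c\ge m\ge1000$, then $\F_{a,b,c}$ represents every natural number $n<m^5$.
\end{lemma}

\begin{proof}
Given $k\in\N$, take the largest $x\in\N$ with $x^2<a(k+1)$. Then
$$0\le k-\lfloor x^2/a\rfloor<(2x+1)/a<2\sqrt{(k+1)/m}+1/m.$$
Start from $k=n$ and apply this with $a$, $b$ and $c$ in turn. The remainders satisfy $n_1+1\le4m^2$, then $n_2+1\le6m^{1/2}$, and finally $n_3<5m^{-1/4}+1/m<1$.
\end{proof}

The next lemma supplies the set $Y$ for Lemma \ref{Lmix}. We keep the notation of Section 2.3.

\begin{lemma}\label{Lequi}
Let $u$ be an integer, and let $M$ be prime to $2\Delta Nu$ and larger than a suitable effective absolute constant. Then at least $\#X/20$ elements $\xi\in X$ satisfy
$$\{ua\xi_1^2/M\}<1/4\quad\text{and}\quad\{ub\xi_2^2/M\}<1/4.$$
\end{lemma}

\begin{proof}
Write $e(x)=e^{2\pi ix}$, $G(j)=\sum_{x\bmod M}e(jx^2/M)$ and $g(j)=\gcd(j,M)$. Then $|G(j)|^2=Mg(j)$. For integers $(k_1,k_2)\neq(0,0)$, orthogonality gives
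\begin{align*}
S&:=\sum_{\xi\in X}e\Big(\frac{u(k_1a\xi_1^2+k_2b\xi_2^2)}M\Big)\\
&=\frac1M\sum_{j\bmod M}e\Big(\frac{-ujN}M\Big)G(ua(j+k_1))\,G(ub(j+k_2))\,G(ucj).
\end{align*}
By symmetry assume $k_1\ne0$. We have $\sum_jg(j+k_2)\le M\tau(M)$ and
$$\sum_jg(j+k_1)g(j)\le\sum_{\substack{d,d'\mid M\\ \gcd(d,d')\mid k_1}}\frac{dd'M}{\operatorname{lcm}(d,d')}\le|k_1|M\tau(M)^2.$$
The Cauchy--Schwarz inequality gives $|S|\le|k_1|^{1/2}(M\tau(M))^{3/2}$. By \eqref{X}, $|S|/\#X\ll|k_1|^{1/2}M^{-1/3}$. The Erd\H os--Tur\'an--Koksma inequality now shows that the proportion in question tends to $1/16$ as $M\to\infty$, effectively and uniformly in $a,b,c,u,N$.
\end{proof}

We can now pass from a polynomial threshold to universality. The statement is general enough for Theorem \ref{T3} as well.

\begin{proposition}\label{P}
Let $a,b,c$ be squarefree with $\gcd(a,b,c)=1$, let $\Delta=abc$, and let $A\ge1$. Suppose that, for every $m\ge3$, the function $\F_{am,bm,cm}$ represents all $n\ge(\Delta m^3)^A$. Then $\F_{am,bm,cm}$ is universal for $m\ge(2\Delta)^{A'}$, where $A'$ is effectively computable from $A$ alone.
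\end{proposition}

\begin{proof}
Let $m\ge(2\Delta)^{A'}$, and let $M$ be the largest divisor of $m$ prime to $2\Delta$. Divide $m$ by squares of primes $\ell\mid2\Delta$ for as long as the quotient is an integer at least $3$. The result $m_*$ is at most $2\Delta M$, or at most $2\ell^2$ for some $\ell\mid2\Delta$. In either case $\Delta m_*^3\le(2\Delta M)^9$. By \eqref{sq}, the hypothesis for $m_*$ and Lemma \ref{Lgreedy}, it remains to represent the integers $n$ with
\begin{equation}\label{range}
m^5\le n\le(2\Delta M)^{9A}.
\end{equation}
If this range is nonempty, then $M\ge(2\Delta)^{5A'/(9A)-1}$. By taking $A'$ large we may therefore assume that $2\Delta\le M^{1/100}$, and that $M$ exceeds any given effective bound depending on $A$.

Choose $\nu\mid2\Delta$ such that $\nu m/M$ is a square $k^2$. Then
\begin{equation}\label{sub}
\F_{am,bm,cm}(kax,kby,kcz)=\Big\lfloor\frac{\nu ax^2}M\Big\rfloor+\Big\lfloor\frac{\nu by^2}M\Big\rfloor+\Big\lfloor\frac{\nu cz^2}M\Big\rfloor.
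\end{equation}
Choose a prime $p\nmid M$ with $M^{1/4}\le p\le2M^{1/4}$. This is possible because at most four primes in that interval divide $M$. Note that $p>2\Delta$. Since $\gcd(a,b,c)=1$, the form $Q=ax^2+by^2+cz^2$ takes a value $N_*$ prime to $2\Delta$. Consider the integers $N$ with
\begin{equation}\label{window}
n+\frac12\le\frac{\nu p^2N}M<n+1,\qquad N\equiv N_*\pmod{8\Delta},\qquad\gcd(N,M)=1.
\end{equation}
The inequalities define an interval of length at least $M^{1/2}/(16\Delta)$. By inclusion and exclusion, the number of such $N$ is at least
$$\frac{M^{1/2}}{128\Delta^2}\cdot\frac{\varphi(M)}M-\tau(M)\ge2 .$$

Each such $N$ is prime to $2\Delta M$ and is primitively represented by $Q$ over every $\Z_\ell$. By \eqref{range} it satisfies $M^5\le N\le M^{20A}$. For positive integers we have
\begin{equation}\label{class}
0<N_2-N_1\le2\sqrt{N_1}\ \Longrightarrow\ N_1N_2\text{ is not a square},
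\end{equation}
since $N_i=gs_i^2$ would give $N_2-N_1\ge g(2s_1+1)$. So we may choose $N$ such that $\Q(\sqrt{-\Delta N})$ is not the exceptional field of Lemma \ref{Lmix} for $\ve=1/(200A)$. Then
$$C_\ve\Delta^9N^\ve\le C_\ve M^{19/100}\le p.$$

Apply Lemma \ref{Lmix} to the set given by Lemma \ref{Lequi} with $u=\nu p^2$. We obtain integers $x,y,z$ with
$$Q(x,y,z)=p^2N,\qquad\{\nu ax^2/M\}+\{\nu by^2/M\}<1/2.$$
By \eqref{window}, the number $\lfloor\nu ax^2/M\rfloor+\lfloor\nu by^2/M\rfloor+\nu cz^2/M$ lies strictly between $n$ and $n+1$. Hence \eqref{sub} equals $n$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
It suffices to find an effective absolute $A$ such that $\F_m$ represents all $n\ge m^{3A}$ for every $m\ge3$. Indeed, Proposition \ref{P} then shows that $\F_m$ is universal for $m\ge2^{A'}$, and we can take $C=2^{3AA'}$.

The functions $\F_3,\F_4,\F_6,\F_8$ are universal. So by \eqref{sq} we may assume that $4\nmid m$ and that the odd part $m'$ of $m$ is at least $5$. We use Section 2.2 with $a=b=c=m$. A vector $w$ is admissible, with $h=m'$, whenever $\alpha^2+\beta^2+\gamma^2$ is prime to $m'$. We shall either represent $n$ directly, or find two good vectors with different values of $t$, both having $\ord_2t\le1$.

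\medskip
\emph{Case} 1. $m$ is odd.

The vectors $(1,0,0)$, $(1,1,0)$, $(2,0,0)$, $(2,2,0)$ give $-D=m^2(mn+r)$ with $r=1,2,4,8$. No translate of $\{0,4,7\}$ modulo $8$ is contained in $\{0,1,2,4\}$. So at least two of the vectors are good, by Lemma \ref{L2}(i).

\medskip
\emph{Case} 2. $m=2m'$.

Use the following admissible vectors.
$$\begin{array}{l|cc|cc}
 & w_1 & m\rho & w_2 & m\rho\\ \hline
n\text{ even} & (1,0,0) & 1 & (1,1,0) & 2\\
n\text{ odd},\ m'\equiv3\ (\mathrm{mod}\ 4) & (2,0,m') & m'+4 & (1,0,m') & m'+1\\
n\text{ odd},\ m'\equiv1\ (\mathrm{mod}\ 4) & (1,0,m'-1) & m'+2 & (1,m',m'-1) & 2m'+2
\end{array}$$
By \eqref{half} and $\lfloor m'^2/m\rfloor=(m'-1)/2$, each has $\F_m(w_i)\equiv n\pmod2$. Thus $w_2$ is good by Lemma \ref{L2}(iii), and $w_1$ is good by Lemma \ref{L2}(ii) unless $mt$ is a square $x^2$. In that event $n=\lfloor x^2/m\rfloor$, because $\rho<1$ for $w_1$.

\medskip
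In both cases the two integers $mt$ differ by less than $3m$. For $n\ge3m$ they give different fields $\Q(\sqrt D)$, by \eqref{class}. One of these is not exceptional, so Lemma \ref{Lgood} gives an effective $A$. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\noindent\textbf{Proof of Theorem \ref{T2}.}
Divide the entries of $(a,b,c)$ by $4$, one at a time, for as long as possible. If we reach $(1,1,1)$ or $(2,2,2)$, the preceding triple was a permutation of $(1,1,4)$ or $(2,2,8)$, and these give universal functions. By \eqref{sq} we may therefore assume that no entry is divisible by $4$. We use the notation of Section 2.2, and we omit the triples listed in Section 1 when convenient.

Let $n\ge(abc)^A$ with $A$ large. By Lemma \ref{Lgood}, it suffices to represent $n$ directly or to find a good $w$ with $\ord_2t\le2$. For finitely many triples the condition on $\ord_2t$ may be dropped, since $abc\ge2$ and we can enlarge $A$. There are five cases.

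\medskip
\emph{Case} 1. $a,b,c$ are odd and not all congruent modulo $4$.

Here $\Lambda_2=J_2$ is unimodular and isotropic, so its form is equivalent to $2xy-abc\,z^2$. This represents all of $\Z_2$ primitively, and (L) holds. By Lemma \ref{Lspin}, (S) holds when $\ord_2t$ is odd. So an admissible $w$ is good unless the integer $ht$ is a square.

Let $c$ be the largest entry. The triples $(1,1,3)$ and $(1,3,3)$ are known, so assume $c\ge5$ and give priority to $c$. As $\gamma$ varies, at most one value of $ht$ is a square, by \eqref{class}. For the finitely many triples with $c\le15$, one of $\gamma=1,2$ therefore works. For $c\ge17$, the choices $\gamma=1,2,4$ give three values of $t$ that are distinct modulo $8$. At least two have $\ord_2t\le2$, and one of those works.

\medskip
\emph{Case} 2. $a,b,c$ are odd and congruent modulo $4$.

Suppose that $c\ge5$ has priority. Then $-D=T_0+abr$, where $r=c\{\gamma^2/c\}$, the integer $T_0$ does not depend on $\gamma$, and $ab\equiv1\pmod4$. If Lemma \ref{L2}(i) applies to neither $r=1$ nor $r=4$, then $T_0+4ab\equiv7\pmod8$. In that event it applies to any $r$ with
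\begin{equation}\label{third}
r\equiv2,3\pmod4\qquad\text{or}\qquad r\equiv0\pmod8.
\end{equation}
For $c\ge17$ take $\gamma=4$, so that $r=16$. For $c=7,9,11,13$ take $\gamma=3,4,5,4$ respectively, so that $r=2,7,3,3$.

There remain the triples with all entries in $\{1,5\}$ or all in $\{3,15\}$. Of these, $(1,1,5)$, $(1,5,5)$, $(5,5,5)$ and $(3,3,3)$ are known. So let $c=15$ and $a,b\in\{3,15\}$. The admissible vectors $(0,0,1)$, $(0,0,2)$ and $(a/3,0,3)$ give $-D=ab(15n+r)$ with $r=1$, $r=4$ and $r\in\{14,19\}$. The last value satisfies \eqref{third}, so the same argument applies.

\medskip
\emph{Case} 3. $a$ is even and $b,c$ are odd.

Put
$$\sigma=t-\alpha^2/a=n-\lfloor\alpha^2/a\rfloor+\{\beta^2/b\}+\{\gamma^2/c\}\in\Z_2.$$
We claim that an admissible $w$ is good, with $\ord_2t\le0$, in either of the following situations:
\begin{itemize}
\item[(a)] $\alpha$ is odd and $1+2\sigma\equiv bc\pmod4$;
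\item[(b)] $\alpha$ is even and $\sigma$ is odd.
\end{itemize}
In (a), $\Lambda_2=\Z_2^3$ and $at\equiv bc\pmod4$, so $D\equiv3\pmod4$. The form $aq=\langle1,a/b,a/c\rangle$ represents the classes $1,5$ modulo $8$ if $b\equiv c\pmod4$, and the classes $3,7$ otherwise. So it represents $at$, and the first coordinate must be odd. In (b), $t$ is a unit, $\ord_2D=1$ and $\Lambda_2=J_2\cong\langle a,b,c\rangle$. The values $b,b+4c,b+a,b+a+4c$ fill all unit classes modulo $8$. In both situations (L) follows, and Lemma \ref{Lspin} gives (S).

If $b\equiv c\pmod4$, give priority to $a$. The parity of $\sigma$ is the same for $\alpha=1$ and $\alpha=2$. Take $\alpha=1$ if it is even, and $\alpha=2$ if it is odd.

If $b\not\equiv c\pmod4$, we need only make $\sigma$ odd. Say $b<c$. For $c\ge5$, give priority to $c$; then $\gamma=1,2$ give both parities. Otherwise $(b,c)=(1,3)$. For $a\ge10$, give priority to $a$ and use $\alpha=a'-1$ or $a'-2$, by \eqref{half}. For $a=6$, the vectors $(1,0,0)$ and $(0,0,1)$ give $\sigma=n$ and $\sigma=n+1/3$. The triple $(2,1,3)$ is known.

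\medskip
\emph{Case} 4. $a,b$ are even and $c$ is odd.

Take any admissible $w$ with $\alpha$ odd and $\beta$ even. Then $at$ is a $2$-adic unit and $\ord_2D=1$. On $\Lambda_2=\Z_2\oplus b\Z_2\oplus c\Z_2$ the form $aq$ is $\langle1,ab,ac\rangle$. It represents every unit, always with odd first coordinate. So (L) and (S) hold.

\medskip
\emph{Case} 5. $a,b,c$ are even.

Suppose first that some odd part, say $c'$, exceeds $1$ and is $1$ modulo $4$. Give priority to $c$. Whatever $\alpha$ and $\beta$ are, \eqref{half} shows that one of the even numbers $\gamma=2,\,c'-1$ makes $n-\F_{a,b,c}(w)$ even. If $a'\equiv b'\pmod4$, take $\alpha,\beta$ odd and use Lemma \ref{L2}(iii). Otherwise we may assume that $ha'\equiv3\pmod4$. Take $\alpha$ odd and $\beta$ even. Then $2ht\equiv3\pmod4$, so $w$ is good by Lemma \ref{L2}(ii).

We may now assume that each odd part either equals $1$ or is $3$ modulo $4$. Order the entries so that $a\le b\le c$. Suppose that $c'\ge7$, and give priority to $c$. By \eqref{half}, one of the odd numbers $\gamma=1,\,c'-2$ makes $n-\F_{a,b,c}(w)$ even. If $b'>1$, take $\alpha$ even and $\beta$ odd, and use Lemma \ref{L2}(iii). If $a=b=2$, take $\alpha=\beta=0$. By Lemma \ref{L2}(ii), $w$ is good unless $2ht=ct$ is a square $z^2$, and then $n=\lfloor z^2/c\rfloor$.

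Finally let $c=6$ and $a,b\in\{2,6\}$. For even $n$ the last argument applies to $w=(0,0,1)$. For odd $n$ and $b=6$, Lemma \ref{L2}(iii) applies to $w=(0,3,1)$.

This leaves $(2,2,6)$ with $n$ odd. The form $x^2+y^2+3z^2$ represents every positive integer prime to $3$ \cite[pp.~112--113]{Di}. If $3\mid n+1$, write $2n+1=x^2+y^2+3z^2$. Reduction modulo $4$ shows that $x,y$ are even and $z$ is odd, so $\F_{2,2,6}(x,y,3z)=n$. If $3\nmid n+1$, put $k=(n+1)/2$. It suffices to write $4k=x^2+y^2+3z^2$ with $x,z$ odd and $y$ even, since then again $\F_{2,2,6}(x,y,3z)=n$.

We show by induction that this is possible for every $k\ge1$ prime to $3$. Because
$$4(x^2+y^2+3z^2)=(x+3z)^2+(2y)^2+3(x-z)^2,$$
it is enough to represent $k$ with $x,y,z$ not all of the same parity, interchanging $x$ and $y$ if necessary. If $4\mid k$, the induction hypothesis provides such a representation. If $4\nmid k$, take any representation; its entries are not all even. If they are all odd, choose the sign of $z$ so that $x\equiv z\pmod4$, and replace $(x,z)$ by the even pair $((x+3z)/2,(x-z)/2)$. This finishes the last case. \qed

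\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
Absorb $\gcd(a,b,c)$ into $m$, and then use \eqref{sq} to remove the square factors of $a,b,c$. Neither step decreases $m$ or increases $abc$. Theorem \ref{T2} now supplies the hypothesis of Proposition \ref{P} with an absolute $A$, and the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{BC} R. P. Bambah and S. Chowla, \emph{On numbers which can be expressed as a sum of two squares}, Proc. Nat. Inst. Sci. India \textbf{13} (1947), 101--103.

\bibitem{Bl} V. Blomer, \emph{Uniform bounds for Fourier coefficients of theta-series with arithmetic applications}, Acta Arith. \textbf{114} (2004), 1--21.

\bibitem{De} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{Di} L. E. Dickson, \emph{Modern Elementary Theory of Numbers}, Univ. of Chicago Press, 1939.

\bibitem{Du} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

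\bibitem{DS} W. Duke and R. Schulze-Pillot, \emph{Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. \textbf{99} (1990), 49--57.

\bibitem{EHH} A. G. Earnest, J. S. Hsia and D. C. Hung, \emph{Primitive representations by spinor genera of ternary quadratic forms}, J. London Math. Soc. (2) \textbf{50} (1994), 222--230.

\bibitem{ELMV} M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. \textbf{58} (2012), 249--313.

\bibitem{EMV} J. S. Ellenberg, Ph. Michel and A. Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres}, in: Automorphic Representations and $L$-Functions, Tata Inst. Fund. Res., 2013, 119--185.

\bibitem{F13} B. Farhi, \emph{On the representation of the natural numbers as the sum of three terms of the sequence $\lfloor n^2/a\rfloor$}, J. Integer Seq. \textbf{16} (2013), Article 13.6.4.

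\bibitem{F14} B. Farhi, \emph{An elementary proof that any natural number can be written as the sum of three terms of the sequence $\lfloor n^2/3\rfloor$}, J. Integer Seq. \textbf{17} (2014), Article 14.7.6.

\bibitem{HKR} S. T. Holdum, F. R. Klausen and P. M. R. Rasmussen, \emph{On a conjecture on the representation of positive integers as the sum of three terms of the sequence $\lfloor n^2/a\rfloor$}, J. Integer Seq. \textbf{18} (2015), Article 15.6.3.

\bibitem{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic Forms on $GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem{Ki} Y. Kitaoka, \emph{Arithmetic of Quadratic Forms}, Cambridge Univ. Press, 1993.

\bibitem{Kn} M. Kneser, \emph{Darstellungsma\ss e indefiniter quadratischer Formen}, Math. Z. \textbf{77} (1961), 188--194.

\bibitem{Li} Yu. V. Linnik, \emph{Ergodic Properties of Algebraic Fields}, Springer, 1968.

\bibitem{MAZ} S. Mezroui, A. Azizi and M. Ziane, \emph{On a conjecture of Farhi}, J. Integer Seq. \textbf{17} (2014), Article 14.1.8.

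\bibitem{OA} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint, 2026, github.com/openai/math.

\bibitem{SP} R. Schulze-Pillot, \emph{Darstellungsma\ss e von Spinorgeschlechtern tern\"arer quadratischer Formen}, J. Reine Angew. Math. \textbf{352} (1984), 114--132.

\bibitem{Sun} Z.-W. Sun, \emph{Natural numbers represented by $\lfloor x^2/a\rfloor+\lfloor y^2/b\rfloor+\lfloor z^2/c\rfloor$}, arXiv:1504.01608.

\bibitem{Ta} T. Tatuzawa, \emph{On a theorem of Siegel}, Japan. J. Math. \textbf{21} (1951), 163--178.

\bibitem{Wa} F. Waibel, \emph{Uniform bounds for norms of theta series and arithmetic applications}, Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022), 669--691.

\bibitem{WNP} H.-L. Wu, H.-X. Ni and H. Pan, \emph{On the almost universality of $\lfloor x^2/a\rfloor+\lfloor y^2/b\rfloor+\lfloor z^2/c\rfloor$}, arXiv:1806.10136.

\end{thebibliography}
\end{document}
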